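\documentclass[envcountsame]{llncs}

\usepackage{latexsym,amsmath,amssymb}
\newtheorem{ourclaim}[theorem]{Claim}

\def\qed{{\ \nolinebreak\hfill\mbox{$\Box$}}\smallskip}
\renewenvironment{proof}{\noindent {\bf Proof.}\quad}{\qed}

\newcommand{\np}{\mathrm{NP}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\zppnp}{\mathrm{ZPP}^{\mathrm{NP}}}
\newcommand{\bppnp}{\mathrm{BPP}^{\mathrm{NP}}}
\newcommand{\parallelnp}{\p_{||}^{\mathrm{NP}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\isoimpl}{\mathrel{\widetilde{\Rightarrow}}}
\newcommand{\card}[1]{\|#1\|}

\title{Approximate Isomorphism and Isomorphic Implication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}

\maketitle

\begin{abstract}
We study the problem of renaming the variables of one Boolean circuit so
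that it disagrees with another on as few inputs as possible. We prove that
this problem has a fully polynomial randomized approximation scheme with
an NP oracle, and that the same holds for every succinctly given group
action. In contrast, isomorphic implication is $\Sigma_2^p$-complete, even
for monotone formulas, which answers a question of Bauland and
Hemaspaandra. These are the two sides of a dichotomy: every cost function
on a finite set gives a problem that either has such a scheme or is
$\Sigma_2^p$-hard to approximate within any factor. We also classify
isomorphic implication for circuits over every fixed base.
\end{abstract}

\section{Introduction}
\label{s:introduction}

Three basic ways of comparing two unlabeled graphs are to ask whether they
are isomorphic, whether one embeds in the other, and how many edges must be
changed to make them isomorphic. The first problem is unlikely to be
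NP-complete. The second is NP-complete. The third is NP-hard to approximate
within any constant factor~\cite{AKKV12}.

Each of these questions can be asked about Boolean formulas and circuits,
with variables in the place of vertices. Two formulas are isomorphic if
some renaming of the variables makes them equivalent. The complexity of
this problem was studied by Borchert, Ranjan, and Stephan~\cite{BRS98}. It
is coNP-hard and lies in $\Sigma_2^p$. Agrawal and Thierauf~\cite{AT00} put
its complement in $\mathrm{AM}^{\np}$, so it is not $\Sigma_2^p$-complete
unless the polynomial hierarchy collapses. These are the best published
upper bounds that we know of, and they suggest that formulas repeat at the
second level of the hierarchy what graphs do at the first.

Bauland and Hemaspaandra~\cite{BH04} introduced the counterpart of the
embedding question. A formula $f$ isomorphically implies $g$ if some
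renaming of $f$ implies $g$. They studied this relation for Boolean
constraints. For general formulas, they placed it between $\parallelnp$
and $\Sigma_2^p$ and left its complexity open. They also asked about
circuits over a fixed base.

The third question contains the other two. Let the \emph{distance} between
$f$ and $g$ be the minimum, over all renamings $\pi$, of the number of
inputs on which $\pi f$ and $g$ differ. The formulas are isomorphic when
the distance is zero, and $f$ isomorphically implies $g$ when the distance
equals the number of models of $g$ minus the number of models of $f$. For
one given $\pi$, Stockmeyer's theorem~\cite{Sto85} approximates the number
of disagreements in randomized polynomial time with an NP oracle. But that
algorithm cannot be placed inside an NP query, since an upper bound on the
number of disagreements is a coNP-hard statement. Minimizing over $\pi$
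thus appears to require a $\Sigma_2^p$ oracle, and the graph case suggests
that it really does. Earlier work on approximate isomorphism of circuits
allows additive error: Arvind and Vasudev~\cite{AV11} give a
subexponential algorithm that makes two isomorphic constant-depth circuits
agree on most inputs.

We show that the analogy with graphs fails here. In randomized time
polynomial in the input size and $1/\varepsilon$, using an NP oracle, one
can find a renaming that is optimal up to a factor of $1+\varepsilon$. In
fact, one can construct an ordinary circuit, without oracle gates, that
approximates the number of disagreements \emph{for all renamings at once}.
The result holds for every succinctly given group action, and so also
covers negations of variables and linear and affine substitutions. As a
special case, formula isomorphism is in $\zppnp$.

The proof rests on a combinatorial fact, which we prove in
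Section~\ref{s:covers}. If a finite group $G$ acts on the domain of a
function $F$, then for every $r$ there is a single set $Y$ of size
$O(r\log\card{G})$ with the following property: whenever $\sigma\in G$
changes at most $r$ values of $F$, all the changes take place in
$Y\cup\sigma Y$.

In Section~\ref{s:complexity}, we use this fact to prove a dichotomy
theorem for all ways of charging for a disagreement. If the pairs of
values that are free of charge form a disjoint union of rectangles, then
there is an approximation scheme as above. Otherwise, it is
$\Sigma_2^p$-complete to decide whether the optimum is zero. Isomorphic
implication is on the hard side, though it becomes easy for an NP oracle
when the two formulas have almost the same number of models. In
Section~\ref{s:bases}, we derive a trichotomy theorem for circuits over a
fixed base.

Several ingredients have well-known origins. Growing a random subproduct
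one group element at a time goes back to Erd\H{o}s and
R\'enyi~\cite{ER65} and Babai and Szemer\'edi~\cite{BS84}. Alternating
between sampling and asking an NP oracle for a counterexample is the
method of Bshouty et al.~\cite{BCGKT96}, which is also behind~\cite{AT00}.
Our estimates use hashing and medians in the standard
way~\cite{Sip83,Sto85,JVV86}. The plan of confining all small differences
to a small set and then subsampling resembles code
sparsification~\cite{KPS24,BG25}, where entropy arguments have also been
used. There, the small set is the same for all codewords. Here no such set
need exist, and it is essential that the part $\sigma Y$ of the cover moves
with $\sigma$.

\section{Preliminaries}
\label{s:preliminaries}

We write $\card{X}$ for the cardinality of $X$. Logarithms are to base two.
If a group acts on a set $\Omega$ and $f$ is a function on $\Omega$, then
$\pi f$ is the function $x\mapsto f(\pi^{-1}x)$. For functions $f$ and $g$
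on $\Omega$, let $[f\neq g]=\{x \mid f(x)\neq g(x)\}$. For all $f,g,h$, and
$\pi$,
\begin{equation}
\label{e:basic}
\pi[f\neq g]=[\pi f\neq \pi g]
\qquad\mbox{and}\qquad
[f\neq g]\subseteq[f\neq h]\cup[h\neq g].
\end{equation}

\begin{definition}
\begin{enumerate}
\item A \emph{succinct action} is an action of a group
$G\subseteq\{0,1\}^m$ on $\{0,1\}^n$, given by the identity element and by
circuits for membership in $G$, multiplication, inversion, and the map
$(\pi,x)\mapsto\pi x$.
\item The \emph{standard action} is that of the symmetric group, permuting
the $n$ coordinates.
\end{enumerate}
\end{definition}

An algorithm that takes a succinct action as input need only be correct
when the circuits do describe an action.

\begin{definition}
\begin{enumerate}
\item A \emph{cost function} is a map $w:D\times D\to\mathbb{N}$, where $D$
is a finite set.
\item $w$ is \emph{rectangular} if $w(a,b)=w(a,b')=w(a',b')=0$ always
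implies $w(a',b)=0$.
\item Given a succinct action and circuits $f,g:\{0,1\}^n\to D$, let
\[\cost(\pi)=\sum_{x\in\{0,1\}^n}w\bigl((\pi f)(x),g(x)\bigr)
\qquad\mbox{and}\qquad \opt=\min_{\pi\in G}\cost(\pi).\]
The \emph{alignment problem} for $w$ is to find $\pi\in G$ of minimum cost.
\end{enumerate}
\end{definition}

\begin{definition}[\cite{BH04}]
Let $f$ and $g$ be Boolean formulas or circuits over the same $n$
variables. Then $f$ \emph{isomorphically implies} $g$, written
$f\isoimpl g$, if $\pi f\Rightarrow g$ for some $\pi$ in the standard
action.
\end{definition}

Two cost functions on $\{0,1\}$ are of special interest. The Hamming cost
$w(a,b)=a\oplus b$ is rectangular, and its optimum is the distance from the
introduction. The cost $w(a,b)=a(1-b)$ is not rectangular, and under the
standard action its optimum is zero exactly when $f\isoimpl g$.

We use $H$ for Shannon entropy. By Fano's inequality~\cite{CT06}, if a bit
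$b$ can be guessed from a random variable $\tau$ with error probability at
most $1/4$, then $H(b\mid\tau)\leq 2-\frac34\log 3<5/6$. We will also use
without comment that, by prefix search, an NP oracle lets us find an
element of a set given by a circuit, list up to polynomially many of its
elements, and minimize the output of a circuit over it.

\begin{theorem}[\cite{Sto76,Wra76}]
\label{t:qbf}
It is $\Sigma_2^p$-complete to decide, given a DNF formula $\phi(y,z)$,
whether $\exists y\forall z\,\phi(y,z)$.
\end{theorem}

\section{Near-Automorphisms and Small Covers}
\label{s:covers}

Let $G$ be a finite group acting on a finite set $\Omega$, and let $F$ be a
function on $\Omega$. For $\sigma\in G$, let
$\Delta(\sigma)=[\sigma F\neq F]$. We say that $Y\subseteq\Omega$
\emph{covers} $\sigma$ if $\Delta(\sigma)\subseteq Y\cup\sigma Y$.

For example, let $G=\Omega=\mathbb{Z}_2^n$ act by translation, and let $F$
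be the indicator of $0$. Then $\Delta(\sigma)=\{0,\sigma\}$ for
$\sigma\neq0$. These small sets together fill all of $\Omega$, but
$Y=\{0\}$ covers every $\sigma$. We will show that this behavior is
typical.

Since $[\sigma\pi F\neq\sigma F]=\sigma\Delta(\pi)$, we get
from~(\ref{e:basic}) that
\begin{align}
\Delta(\sigma\pi)&\subseteq\Delta(\sigma)\cup\sigma\Delta(\pi),
\label{e:sub}\\
\Delta(\sigma)&\subseteq\Delta(\sigma\pi)\cup\sigma\Delta(\pi).
\label{e:key}
\end{align}
For a probability distribution $\mu$ on $G$, let
\[Y_\mu=\{x\in\Omega\mid \Pr\nolimits_{\pi\sim\mu}[x\in\Delta(\pi)]\geq
1/4\}.\]
Let $\mu^\sigma$ be the distribution of $\sigma^b\pi$, where $\pi\sim\mu$
and $b$ is an independent uniform bit.

\begin{lemma}
\label{l:entropy}
If $Y_\mu$ does not cover $\sigma$, then $H(\mu^\sigma)>H(\mu)+1/6$.
\end{lemma}

\begin{proof}
Choose $x\in\Delta(\sigma)$ such that neither $x$ nor $\sigma^{-1}x$ is in
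$Y_\mu$. Let $\tau=\sigma^b\pi$ as above. We guess $b$ from $\tau$ by
answering 1 if $x\in\Delta(\tau)$ and 0 otherwise.

If $b=0$, the guess is wrong only if $x\in\Delta(\pi)$, which has
probability less than $1/4$. If $b=1$, the guess is wrong only if
$x\notin\Delta(\sigma\pi)$. By~(\ref{e:key}), this forces
$\sigma^{-1}x\in\Delta(\pi)$, which also has probability less than $1/4$.
So $H(b\mid\tau)<5/6$.

Multiplication by $\sigma$ is a bijection of $G$, so
$H(\tau\mid b)=H(\mu)$. It follows that
$H(\tau)=H(\tau\mid b)+H(b)-H(b\mid\tau)>H(\mu)+1/6$.
\end{proof}

\begin{theorem}
\label{t:cover}
For every $r\geq0$, there is a set $Y$ with $\card{Y}\leq12r\log\card{G}$
that covers every $\sigma\in G$ with $\card{\Delta(\sigma)}\leq r$.
\end{theorem}

\begin{proof}
Let $\mu_0$ be concentrated on the identity. As long as some
$\sigma_{i+1}$ with $\card{\Delta(\sigma_{i+1})}\leq r$ is not covered by
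$Y_{\mu_i}$, let $\mu_{i+1}=\mu_i^{\sigma_{i+1}}$. A distribution on $G$
has entropy at most $\log\card{G}$. So by Lemma~\ref{l:entropy}, the
process stops at some $\mu_j$ with $j\leq6\log\card{G}$.

A sample $\pi$ from $\mu_j$ has the form
$\sigma_j^{b_j}\cdots\sigma_1^{b_1}$, with uniform bits $b_i$.
By~(\ref{e:sub}), the expected size of $\Delta(\pi)$ is at most $jr/2$.
Each element of $Y_{\mu_j}$ contributes at least $1/4$ to this
expectation, and so $\card{Y_{\mu_j}}\leq2jr$.
\end{proof}

The bound is optimal up to a constant factor. For even $r$, take $j$ pairs
of blocks, each block of size $r/2$. Let the $i$th generator of
$\mathbb{Z}_2^j$ exchange the two blocks of the $i$th pair, and let $F$ be
the indicator of the first blocks. A set that covers all the generators has
at least $jr/2$ elements.

A classical theorem of Neumann says that if \emph{every} element of $G$
changes few values of an indicator function, then the function is close to
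an invariant one; see~\cite{BPP95,KP21}. Theorem~\ref{t:cover} makes no
such assumption. The elements that it covers need not form a subgroup.

\section{Complexity of the Alignment Problem}
\label{s:complexity}

Our main result is the following dichotomy.

\begin{theorem}
\label{t:main}
Let $w$ be a cost function.
\begin{enumerate}
\item If $w$ is rectangular, then there is a randomized polynomial-time
algorithm with an $\np$ oracle that does the following. Given a succinct
action, circuits $f$ and $g$, and an integer $k\geq2$ in unary, it outputs,
with probability at least $1-2^{-k}$, an oracle-free circuit $C$ such that
\[|C(\pi)-\cost(\pi)|\leq\cost(\pi)/k\qquad\mbox{for all }\pi\in G.\]
In particular, an element of cost at most $(1+\varepsilon)\opt$ can be
found with an $\np$ oracle in randomized time polynomial in the input size
and $1/\varepsilon$.
\item If $w$ is not rectangular, then deciding whether $\opt=0$ is
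$\Sigma_2^p$-complete, even for the standard action.
\end{enumerate}
\end{theorem}

In the second case, no randomized polynomial-time algorithm with an NP
oracle approximates $\opt$ within any factor, unless
$\Sigma_2^p\subseteq\bppnp$.

\subsection{Upper bounds}

We need two subroutines. Both run in polynomial time whatever their coin
tosses are, and whether or not the stated hypotheses hold. The first one
makes Theorem~\ref{t:cover} effective.

\begin{ourclaim}
\label{cl:cover}
There is a randomized polynomial-time algorithm with an $\np$ oracle that
takes a succinct action, a circuit $F$ on $\{0,1\}^n$, a circuit for a
nonempty set $L\subseteq G$, and $t\geq1$ in unary. With probability at
most $2^{-t}$, it reports failure. Otherwise, it outputs a circuit for a
set $Y$ that covers every element of $L$ and satisfies
\[\card{Y}\leq6ms\cdot\max_{\sigma\in L}\card{\Delta(\sigma)},
\qquad\mbox{where } s=3(n+t+\lceil\log(6m+1)\rceil).\]
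The size of the output has a polynomial bound that does not involve the
size of the circuit for $L$.
\end{ourclaim}

\begin{proof}
The algorithm works in rounds $i=0,\ldots,6m$. At the start of round $i$,
it holds elements $\sigma_1,\ldots,\sigma_i$ of $L$. Let $\mu_i$ be the
distribution of $\sigma_i^{b_i}\cdots\sigma_1^{b_1}$, for independent
uniform bits $b_1,\ldots,b_i$. Draw $s$ independent samples
$\pi_1,\ldots,\pi_s$ from $\mu_i$, and let
\[Y=\Delta(\pi_1)\cup\cdots\cup\Delta(\pi_s).\]
This set has a polynomial-size circuit, built from $F$ and the action. Ask
the oracle whether there are $\sigma\in L$ and $x\in\Delta(\sigma)$ with
$x\notin Y$ and $\sigma^{-1}x\notin Y$. If not, output $Y$. If so, find
such a $\sigma$, call it $\sigma_{i+1}$, and go to the next round. If the
last round ends without an output, report failure.

Any output covers $L$. It satisfies the size bound by~(\ref{e:sub}), since
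each $\pi_j$ is a product of at most $6m$ elements of $L$.

Call round $i$ bad if $Y_{\mu_i}\not\subseteq Y$. Whatever happened
earlier, this has probability at most
$2^n(3/4)^s\leq2^{n-s/3}\leq2^{-t}/(6m+1)$. Suppose that no round is bad
and the algorithm fails. Then for every $i\leq6m$, the set $Y_{\mu_i}$ does
not cover $\sigma_{i+1}$. Lemma~\ref{l:entropy} gives
$H(\mu_{6m+1})>m\geq\log\card{G}$, which is impossible.
\end{proof}

The second subroutine estimates exponentially many sums at once, provided
that they all range over the same set and the allowed error is not too
small compared to that set.

\begin{ourclaim}
\label{cl:sums}
There is a randomized polynomial-time algorithm with an $\np$ oracle that
takes a circuit for a set $Z\subseteq\{0,1\}^n$, a circuit
$\varphi:\{0,1\}^m\times\{0,1\}^n\to\{0,\ldots,W\}$, a rational $a>0$, and
positive integers $N$, $W$, and $t$ in unary. It outputs an oracle-free
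circuit $E$ with nonnegative integer values such that the following hold.
\begin{enumerate}
\item If $\card{Z}\leq Na$, then with probability at least $1-2^{-t}$,
\[\Bigl|E(z)-\sum_{x\in Z}\varphi(z,x)\Bigr|\leq a
\qquad\mbox{for all } z\in\{0,1\}^m.\]
\item On every run, $E(z)=0$ for each $z$ with
$\sum_{x\in Z}\varphi(z,x)=0$.
\end{enumerate}
\end{ourclaim}

\begin{proof}
Let $\theta=a/(8NW^2)$. Let $q$ be the largest power of two that is at most
$\max\{1,\theta\}$. Then $q-1\leq\theta$ and $q>\theta/2$.

A trial chooses a uniformly random affine map
$h:\mathbb{F}_2^n\to\mathbb{F}_2^{\log q}$ and uses the oracle to list
$S=\{x\in Z\mid h(x)=0\}$. If $S$ has more than $128N^2W^2$ elements, the
trial gives up and replaces $S$ by the empty set. Its estimate for $z$ is
$q\sum_{x\in S}\varphi(z,x)$. The circuit $E$ has the lists from
$8(m+t)+1$ independent trials built in, and outputs the median of their
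estimates. Part~2 is immediate.

Now suppose that $\card{Z}\leq Na$. The expected size of $S$ is
$\card{Z}/q<16N^2W^2$, so a trial gives up with probability at most $1/8$.
Fix $z$. The events $h(x)=0$ are pairwise independent and have probability
$1/q$. Before any replacement of $S$, the estimate therefore has the
correct mean, and its variance is
\[(q-1)\sum_{x\in Z}\varphi(z,x)^2\leq\theta\cdot W^2\cdot Na=a^2/8.\]
By Chebyshev's inequality, a trial errs by more than $a$ with probability
at most $1/8+1/8=1/4$. By Hoeffding's inequality, the median errs by more
than $a$ with probability at most $e^{-(m+t)}$. A union bound over $z$
gives part~1.
\end{proof}

We can now prove the first half of the dichotomy. Claim~\ref{cl:cover}
needs a circuit for a set of elements that change few values, and
Claim~\ref{cl:sums} turns the resulting cover into a circuit for a set of
elements that change even fewer. We alternate between the two.

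\begin{ourclaim}
\label{cl:upper}
Part~1 of Theorem~\ref{t:main} holds. Moreover, on every run that produces
a circuit $C$, we have $C(\pi)=0$ for all $\pi$ of cost zero.
\end{ourclaim}

\begin{proof}
Consider the bipartite graph on two copies of $D$ whose edges are the pairs
$(a,b)$ with $w(a,b)=0$. Since $w$ is rectangular, every component of this
graph is an isolated vertex or a complete bipartite graph. Let $\alpha(a)$
be the component of the left copy of $a$, and let $\beta(b)$ be the
component of the right copy of $b$. Then $w(a,b)=0$ if and only if
$\alpha(a)=\beta(b)$. Define
\[F=\alpha\circ f,\qquad \Err(\pi)=[\pi F\neq\beta\circ g],\qquad
c(\pi,x)=w\bigl((\pi f)(x),g(x)\bigr).\]
Thus $c(\pi,x)>0$ if and only if $x\in\Err(\pi)$. In particular,
$\card{\Err(\pi)}\leq\cost(\pi)$. The sets $\Delta(\sigma)$ below refer to
this $F$.

Let $W\geq1$ be a power of two that bounds $w$. The algorithm has one stage
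for each $r=W2^n,W2^{n-1},\ldots,1,\frac12$, in this order. Let $R$ be the
number of stages. We run all subroutines with
$t=k+\lceil\log(3R)\rceil$, and we report failure if one of them does. At
the start of stage $r$, the algorithm holds a circuit for a set
$K_r\subseteq G$. We will maintain the invariant
\begin{equation}
\label{e:invariant}
\{\pi\mid\cost(\pi)\leq r\}\ \subseteq\ K_r\ \subseteq\
\{\pi\mid\cost(\pi)\leq2r\}.
\end{equation}
For the first stage, we can take $K_r=G$.

The task of stage $r$ is to construct a circuit $E_r$ such that
\begin{equation}
\label{e:estimate}
|E_r(\pi)-\cost(\pi)|\leq\frac{r}{2k}\qquad\mbox{for all }\pi\in K_r.
\end{equation}
If $K_r$ is empty, let $E_r=0$. Otherwise, use the oracle to find some
$\rho\in K_r$, and let $L=\rho^{-1}K_r$. For $\pi\in K_r$ and
$\sigma=\rho^{-1}\pi$, we have by~(\ref{e:basic}) that
\[\rho\Delta(\sigma)=[\pi F\neq\rho F]\subseteq\Err(\pi)\cup\Err(\rho).\]
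So $\card{\Delta(\sigma)}\leq4r$ for all $\sigma\in L$.
Claim~\ref{cl:cover} gives a set $Y$ of size at most $24msr$ that covers
$L$. Let $X=\rho Y\cup\Err(\rho)$. This set has a circuit, and
$\card{X}\leq(24ms+2)r$. For $\pi\in K_r$ and $\sigma=\rho^{-1}\pi$,
\[\Err(\pi)\ \subseteq\ \rho\Delta(\sigma)\cup\Err(\rho)\ \subseteq\
\rho Y\cup\rho\sigma Y\cup\Err(\rho)\ =\ X\cup\pi Y.\]
Let $c'(\pi,y)$ be $c(\pi,\pi y)$ if $\pi y\notin X$, and $0$ otherwise.
Then
\begin{equation}
\label{e:split}
\cost(\pi)=\sum_{x\in X}c(\pi,x)+\sum_{y\in Y}c'(\pi,y)
\qquad\mbox{for all }\pi\in K_r.
\end{equation}
Neither range of summation in~(\ref{e:split}) depends on $\pi$. Extend $c$
and $c'$ by zero to strings that are not in $G$, and apply
Claim~\ref{cl:sums} to each sum, with $a=r/(4k)$ and $N=4k(24ms+2)$. The
sum $E_r$ of the two resulting circuits satisfies~(\ref{e:estimate}).

The stage ends by setting
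\[K_{r/2}=\{\pi\in K_r\mid E_r(\pi)\leq3r/4\}.\]
The error in~(\ref{e:estimate}) is at most $r/4$. So every element of cost
at most $r/2$ is kept, and every element that is kept has cost at most $r$.
This is~(\ref{e:invariant}) for $r/2$.

The output circuit is defined as follows. If $\pi\in K_r-K_{r/2}$ for some
stage $r$, then $C(\pi)=E_r(\pi)$. If $\pi\in K_{1/4}$, then $C(\pi)=0$. In
the first case, $\cost(\pi)>r/2$ by~(\ref{e:invariant}), and so the error
is less than $\cost(\pi)/k$ by~(\ref{e:estimate}). In the second case,
$\cost(\pi)\leq1/2$, and so $\cost(\pi)=0$.

There are at most $3R$ calls to the subroutines, and so all of them succeed
with probability at least $1-2^{-k}$. The circuits for $X$, $Y$, and $E_r$
are built from $f$, $g$, the action, and polynomially many constants. They
do not contain the circuit for $K_r$, which is only used in oracle queries.
Hence each stage adds a fixed polynomial amount to the size of that
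circuit, and the total running time is polynomial.

If $\cost(\pi)=0$, then $c(\pi,\cdot)$ and $c'(\pi,\cdot)$ vanish. By
part~2 of Claim~\ref{cl:sums}, $E_r(\pi)=0$ in every stage, whatever the
coin tosses are. So $\pi$ is never removed, and $C(\pi)=0$.

Finally, take $k\geq1+2/\varepsilon$ and use the oracle to minimize $C$
over $G$. A minimizer has cost at most
$\frac{k+1}{k-1}\opt\leq(1+\varepsilon)\opt$.
\end{proof}

\begin{corollary}
\label{c:exact}
\begin{enumerate}
\item The isomorphism problems for Boolean formulas and circuits are in
$\zppnp$, and hence in $\Sigma_2^p\cap\Pi_2^p$. The same holds for
equivalence under permutations and negations of the variables, and under
invertible linear or affine substitutions over $\mathbb{F}_2$.
\item There is a bounded-error randomized algorithm with an $\np$ oracle
that, given circuits $f$ and $g$ and a number $d$ such that $g$ has at most
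$d$ more models than $f$, decides whether $f\isoimpl g$ in time polynomial
in $d$ and the input size.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the Hamming cost.
\begin{enumerate}
\item Each of these groups has a succinct action that can be constructed in
polynomial time. Run the algorithm of Claim~\ref{cl:upper} with $k=2$, and
start over if it fails. If there is no $\pi\in G$ with $C(\pi)=0$, reject.
This is always correct. Otherwise, find such a $\pi$ and ask the oracle
whether $\pi f\equiv g$. If so, accept, and if not, start over. Each
attempt gives an answer with probability at least $3/4$.

\item Let $\gamma$ be the number of models of $g$ minus the number of
models of $f$, and let $v(\pi)$ be the number of models of $\pi f$ that
falsify $g$. Then $\cost(\pi)=\gamma+2v(\pi)$. Run the approximation scheme
with $\varepsilon=1/(d+1)$, and accept if the oracle confirms that the
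resulting $\pi$ satisfies $\pi f\Rightarrow g$. If $f\isoimpl g$, then
$\opt=\gamma\leq d$. So with high probability $\cost(\pi)<\gamma+1$, which
means that $v(\pi)=0$.
\end{enumerate}
\end{proof}

Since $C$ is an ordinary circuit, it can be used in arbitrary NP queries.
This gives approximation schemes for more elaborate problems. We can
minimize over any subset of $G$ that is given by a nondeterministic
circuit. We can also align any number of circuits $f_1,\ldots,f_\ell$ at
once, minimizing $\sum_{i<j}\card{[\pi_if_i\neq\pi_jf_j]}$, because each
term equals $\card{[\pi_j^{-1}\pi_if_i\neq f_j]}$. And for circuits whose
outputs are nonnegative integers in binary, we can minimize
$\sum_x|(\pi f)(x)-g(x)|$. To do so, replace $f$ and $g$ by the predicates
$u<f(x)$ and $u<g(x)$, with $G$ acting trivially on $u$.

\subsection{Lower bounds}

It suffices to prove hardness for isomorphic implication. We do this for
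monotone formulas, since Section~\ref{s:bases} needs that case.
Representing each variable and its negation by two variables is a standard
device, used for isomorphism in~\cite{BCGRSV12}. The additional point is to
make sure that a renaming can do nothing except exchange the two variables
of a pair.

\begin{ourclaim}
\label{cl:monotone}
Isomorphic implication is $\Sigma_2^p$-complete for Boolean formulas and
for circuits. It is already $\Sigma_2^p$-hard for formulas built from
variables by $\wedge$ and $\vee$.
\end{ourclaim}

\begin{proof}
Membership in $\Sigma_2^p$ is clear. We reduce from the problem of
Theorem~\ref{t:qbf}. Write $(y,z)=(v_1,\ldots,v_n)$. We may assume that
$\phi$ has no constants, that $n\geq3$, and that $y$ is nonempty. Let
$\chi$ be the conjunction of the negations of the $y$-variables.

Let $\Gamma$ be the graph with vertices $a_1,\ldots,a_n$,
$b_1,\ldots,b_n$, and $c_0,\ldots,c_n$, and with edges $\{a_i,b_i\}$,
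$\{a_i,c_i\}$, $\{b_i,c_i\}$, and $\{c_{i-1},c_i\}$ for $1\leq i\leq n$.
The vertex $c_0$ has degree one, the $a_i$ and $b_i$ have degree two, and
$c_1,\ldots,c_n$ have degree at least three. An automorphism therefore
preserves the path $c_0,\ldots,c_n$ and fixes $c_0$, and so it fixes every
$c_i$. Thus the automorphisms of $\Gamma$ are exactly the maps $\pi_u$, for
$u\in\{0,1\}^n$, that exchange $a_i$ and $b_i$ whenever $u_i=1$.

We use the vertices as variables. For a DNF formula $\psi$, let $\psi^+$ be
the result of replacing each literal $v_i$ by $a_i$ and each literal
$\overline{v_i}$ by $b_i$. Define
\[A=\bigvee_{\{x,x'\}\in E(\Gamma)}(x\wedge x'),\qquad
T=\bigwedge_{i=1}^n(a_i\vee b_i),\qquad
M_\psi=A\vee(T\wedge\psi^+).\]
We claim that $M_\chi\isoimpl M_\phi$ if and only if
$\exists y\forall z\,\phi(y,z)$.

Every model of $T$ sets at least three variables to 1. So the models of
$M_\psi$ with exactly two 1's are the edges of $\Gamma$. It follows that
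any $\pi$ with $\pi M_\chi\Rightarrow M_\phi$ maps edges to edges, and is
one of the $\pi_u$.

Each $\pi_u$ preserves $A$ and $T$. Hence $\pi_uM_\chi\Rightarrow M_\phi$
if and only if $\pi_u\chi^+$ implies $\phi^+$ on the models of
$\overline{A}\wedge T$. In these models, $b_i=\overline{a_i}$ for all $i$.
Every vector $a\in\{0,1\}^n$ occurs in one of them, as we can set all $c_i$
to 0. On such a model, $\pi_u\chi^+$ has the value $\chi(a\oplus u)$ and
$\phi^+$ has the value $\phi(a)$. Now $\chi(a\oplus u)=1$ exactly when the
$y$-part of $a$ equals the $y$-part $u_y$ of $u$. So
$\pi_uM_\chi\Rightarrow M_\phi$ if and only if $\forall z\,\phi(u_y,z)$.
\end{proof}

The following claim completes the proof of Theorem~\ref{t:main}.

\begin{ourclaim}
If $w$ is not rectangular, then deciding whether $\opt=0$ is
$\Sigma_2^p$-complete, even for the standard action.
\end{ourclaim}

\begin{proof}
We have $\opt=0$ if and only if there is a $\pi\in G$ such that
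$w((\pi f)(x),g(x))=0$ for all $x$. So the problem is in $\Sigma_2^p$.

Choose $a,a',b,b'$ with $w(a,b)=w(a,b')=w(a',b')=0$ and $w(a',b)>0$. Given
Boolean formulas $f$ and $g$, rename the outputs $0,1$ of $f$ to $a,a'$,
and rename the outputs $0,1$ of $g$ to $b,b'$. Then $\pi$ has cost zero
exactly when $\pi f\Rightarrow g$. Now apply Claim~\ref{cl:monotone}.
\end{proof}

Note that an exactly optimal renaming for the Hamming cost decides
isomorphic implication with one more NP query, as in the proof of
Corollary~\ref{c:exact}. So the dependence on $1/\varepsilon$ in
Theorem~\ref{t:main} cannot be made polylogarithmic, unless
$\Sigma_2^p\subseteq\bppnp$.

\section{A Trichotomy Theorem for Fixed Bases}
\label{s:bases}

For a finite set $B$ of Boolean functions, a $B$-circuit is a circuit with
gates from $B$. B\"ohler et al.~\cite{BCGRSV12} separated the bases for
which isomorphism of $B$-circuits is easy from those for which it is hard.
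For isomorphic implication there are three cases, and both halves of
Theorem~\ref{t:main} are needed to tell them apart.

The dual of $f$ is the function $f^d(x)=\overline{f(\overline{x})}$, and
$f$ is \emph{self-dual} if $f^d=f$. Call $B$ \emph{simple} if all its
functions are conjunctions of variables or constants, or all are
disjunctions of variables or constants, or all are affine. We use the
following consequence of Post's description of the closed classes
(see~\cite{BCGRSV12} for the lattice).

\begin{theorem}[\cite{Pos41}]
\label{t:post}
Suppose that $B$ is not simple. If every function in $B$ is self-dual, then
some $B$-circuit computes the ternary majority function $\maj$. Otherwise,
some $B$-circuit computes $x\wedge(y\vee z)$ or $x\vee(y\wedge z)$.
\end{theorem}

\begin{theorem}
\label{t:bases}
Let $B$ be a finite set of Boolean functions.
\begin{enumerate}
\item If $B$ is simple, then isomorphic implication for $B$-circuits is in
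$\p$.
\item Otherwise, if every function in $B$ is self-dual, then the problem
coincides with isomorphism for $B$-circuits. It is $\conp$-hard and in
$\zppnp$.
\item In all other cases, the problem is $\Sigma_2^p$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item A $B$-circuit computes a function of the same kind as its gates, and
$n+1$ evaluations determine which one. If $f\equiv0$ or $g\equiv1$, the
answer is yes. In the remaining cases in which $f$ or $g$ is constant, the
answer is no. Suppose that neither is constant. For conjunctions,
$f\isoimpl g$ if and only if $f$ depends on at least as many variables as
$g$. For disjunctions, the inequality is reversed. A nonconstant affine
function is true on exactly half of its inputs. So in the affine case
implication is equivalence, and $f\isoimpl g$ if and only if $f$ and $g$
depend on equally many variables and have the same constant term.

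\item Every $B$-circuit is self-dual, and is thus true on exactly half of
its inputs. So $\pi f\Rightarrow g$ if and only if $\pi f\equiv g$, and
Corollary~\ref{c:exact} gives the upper bound.

The lower bound is a statement about isomorphism, for which
see~\cite{BCGRSV12}. We include a short proof. Let $\phi$ be a DNF formula
without constants in $n$ variables, and let $\phi^+$ and $T$ be as in the
proof of Claim~\ref{cl:monotone}. With a new variable $e$, let
\[P=e\wedge\Bigl(\bigvee_i(a_i\wedge b_i)\vee(T\wedge\phi^+)\Bigr),\qquad
Q=e\wedge\Bigl(\bigvee_i(a_i\wedge b_i)\vee T\Bigr).\]
These formulas have the same $2n+1$ variables, and $P\Rightarrow Q$. They
are equivalent exactly when $\phi$ is a tautology, and they can differ only
on assignments of weight $n+1$, that is, with $n+1$ ones.

Take two more variables $u$ and $u'$. Obtain $\widehat{P}$ from $P$ by
replacing each gate $x\wedge y$ by $\maj(u,x,y)$ and each gate $x\vee y$ by
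$\maj(u',x,y)$. Obtain $\widehat{Q}$ in the same way. By
Theorem~\ref{t:post}, both can be written as $B$-circuits. If $u=u'$, they
agree, since both compute the conjunction, or both the disjunction, of the
$2n+1$ variables. If $(u,u')=(0,1)$, they compute $P$ and $Q$. If
$(u,u')=(1,0)$, they compute $P^d$ and $Q^d$, which can differ only on
assignments of weight $n$. So if $\phi$ is a tautology, then
$\widehat{P}\equiv\widehat{Q}$. If it is not, then $\widehat{P}$ has fewer
models of weight $n+2$ than $\widehat{Q}$, and the two are not isomorphic.

\item Suppose first that a $B$-circuit computes
$h(x,y,z)=x\wedge(y\vee z)$. Let $f$ and $g$ be formulas built by $\wedge$
and $\vee$, and let $e$ be a new variable. We construct a $B$-circuit for
$e\wedge\psi$ for each subformula $\psi$, by induction. For a variable $x$,
use $h(e,x,x)$. If $p$ and $p'$ are the circuits for two subformulas, use
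$h(p,p',p')$ for their conjunction and $h(e,p,p')$ for their disjunction.

By Claim~\ref{cl:monotone}, it suffices to show that
$(e\wedge f)\isoimpl(e\wedge g)$ if and only if $f\isoimpl g$. From right
to left, extend the renaming by fixing $e$. For the converse, suppose that
$\pi(e\wedge f)\Rightarrow e\wedge g$. Then $\pi(e\wedge f)$ implies both
$e$ and $\pi(e)$, and so it is unchanged when these two variables are
exchanged. We may therefore assume that $\pi$ fixes $e$. Setting $e$ to 1
gives $\pi f\Rightarrow g$.

By Theorem~\ref{t:post}, the only other possibility is that a $B$-circuit
computes $h^d(x,y,z)=x\vee(y\wedge z)$. Replacing every gate $h$ by $h^d$
dualizes a circuit, and $f\isoimpl g$ if and only if $g^d\isoimpl f^d$. So
this case reduces from the previous one.
\end{enumerate}
\end{proof}

\section{Open Problems}

Our algorithm is randomized, and its NP queries are adaptive. We have not
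determined whether either feature is necessary for approximating the
distance. In particular, we do not know whether formula isomorphism is in
$\p^{\np}$.

Theorem~\ref{t:main} concerns costs that compare two functions. Sums of
Hamming costs on pairs can be handled as well, but a cost that depends on
three independently renamed functions seems to need new ideas. The simplest
case is to decide whether there are renamings $\pi$ and $\rho$ such that
$\pi f\oplus\rho g\equiv h$. Is this problem in $\bppnp$, or is it
$\Sigma_2^p$-complete?

\end{document}
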